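\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\term}[1]{\emph{#1}}

\title{Optimal Bounds for Hinged Dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any finite collection of polygons of unit area, with $n$ vertices in total and diameter at most $D$, has a common hinged dissection with $O(n^{3/2}D)$ pieces that folds continuously without self-intersection. The coordinates may be arbitrary real numbers, and the implied constant does not depend on the number of polygons. The bound is optimal, even for two polygons and even without hinges. The previous bound was pseudopolynomial, and applied to a constant number of polygons drawn on a grid. We also show that hinges cost only a polynomial overhead, whatever the geometry: $k$ polygons with a common dissection into $N$ triangles have a common hinged dissection with $O(k^3N^2)$ pieces.
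\end{abstract}

\section{Introduction}

Any two polygons of the same area can be cut into the same finite set of pieces. This theorem of Lowry, Wallace, Bolyai, and Gerwien dates from the early nineteenth century \cite{Fre97}. In a \term{hinged dissection}, the pieces must also stay attached to one another at rotating joints \cite{Fre02}. After results for polyforms \cite{DDE05} and mirror images \cite{Epp01}, Abbott, Abel, Charlton, Demaine, Demaine, and Kominers \cite{AAC07,AAC12} proved that every finite set of equal-area polygons has a common hinged dissection, and that it can be made to move without collisions.

How many pieces are needed? Their general construction can use exponentially many. For a constant number of polygons with vertices on a rational grid, they obtain a pseudopolynomial bound with an unspecified exponent \cite[Theorem~1]{AAC07}. The journal version \cite{AAC12} states this bound for two polygons. We know of no later improvement. Without hinges, sharp estimates are known for special families: for instance, a unit-area triangle of diameter $D$ needs $\Theta(D)$ pieces to form a square \cite{Coh75}. See \cite{DKU24} for a recent account of what is known about minimum dissections.

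\paragraph{Our results.}
We determine the worst-case number of pieces up to a constant factor.

\begin{thm}\label{thm:main}
Any finite set of polygons of unit area, with $n$ vertices in total and each of diameter at most $D$, has a common hinged dissection with $O(n^{3/2}D)$ pieces that folds continuously between the polygons without self-intersection. The implied constant is absolute.
\end{thm}

\begin{thm}\label{thm:lower}
For all sufficiently large $n$ and all $D\ge4$, there are two polygons of unit area, with at most $n$ vertices in total and diameter at most $D$, for which every common dissection has $\Omega(n^{3/2}D)$ pieces. This holds even if the pieces are unhinged and may be flipped.
\end{thm}

Our tools also give a bound in which no lengths or angles appear.

\begin{thm}\label{thm:hinge}
If $k$ polygons have a common dissection into $N$ triangles, then they have a common hinged dissection with $O(k^3N^2)$ pieces that folds continuously without self-intersection.
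\end{thm}

In the grid setting of \cite{AAC07}, we obtain the following.

\begin{cor}\label{cor:grid}
Any $k$ equal-area polygons with $n$ vertices in total, all in $\{0,\dots,R\}^2$, have a common hinged dissection with $O(\sqrt k\,nR)$ pieces. Moreover, a single hinged figure with $R^{O(1)}$ pieces folds into every polygon of a given area on this grid.
\end{cor}

Section~\ref{sec:hinge} proves Theorem~\ref{thm:hinge}. We shrink the pieces of a dissection slightly and connect them by thin strings running through the gaps. The remaining gaps differ from one polygon to the next, but a single rectangle can absorb them all. Section~\ref{sec:motion} recalls how to obtain continuous motions. Section~\ref{sec:optimal} proves Theorem~\ref{thm:main}. There we turn each polygon into a chain consisting mostly of standard shapes. After random shifts, only a bounded number of different shapes meet at a typical position along the chains, so Section~\ref{sec:hinge} can be applied locally. Section~\ref{sec:lower} proves the lower bound.

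From \cite{AAC07} we take chainification, the gadget for moving a hinge, and the continuous-motion theorem. Matching chains by cutting them at equal areas is due to Eppstein \cite{Epp01}. The three-piece dissection between rectangles is classical \cite{Fre97}, and our routing by parallel copies of a path resembles that of Pach and Wenger \cite{PW01}. Our results concern the number of pieces; we do not analyze running time.

\section{Terminology}

All polygons are simple. Except in Section~\ref{sec:lower}, pieces are moved only by translations and rotations. A \term{hinged figure} is a finite set of polygons, its \term{pieces}, connected into a tree by \term{hinges}. Each hinge joins boundary points of two pieces, and no piece has two hinges at the same point. A \term{configuration} places the pieces with disjoint interiors so that the two ends of each hinge coincide and no two hinges cross. Here two hinges \term{cross} if they lie at the same point and their pieces alternate around it. A figure \term{folds into} $X$ if it has a configuration whose union is $X$. Motions are deferred to Section~\ref{sec:motion}. Every piece we construct has $O(1)$ vertices.

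A \term{marked} polygon or figure has two distinguished boundary points, its \term{terminals}, called the \term{entry} and the \term{exit}. When a marked figure folds into a marked polygon, we require that the terminals correspond, and that no hinge at a terminal separate the piece carrying that terminal from the exterior. In a \term{chain} of marked polygons, each exit is hinged to the next entry. Replacing a member of a chain by a marked figure that folds into it creates no crossings. We use this substitution throughout.

The \term{position} of a hinge in a chain is the total area that precedes it. We \term{slice} a triangle by segments from the vertex of its smallest angle, and hinge consecutive slices at the midpoint of their common side. Unless stated otherwise, the terminals of such a triangle are the midpoints of the two sides at that vertex. Slices can have any prescribed areas, and the diameter of each is at least a constant fraction of that of the triangle.

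\term{Chainification} \cite[Theorem~9]{AAC07} turns a triangulated connected region into a chain. Cut each triangle into three at its incenter, and hinge the parts in the order of a walk around a spanning tree of the triangulation. The result is a closed chain of obtuse triangles, hinged at the ends of their longest sides (their \term{bases}), which we may open at any hinge. All of them lie on the same side of the walk, and we may choose that side. The height of each is the inradius of the triangle it came from.

\section{Hinging Any Dissection}\label{sec:hinge}

\subsection{Moving a Hinge}

The first lemma is the gadget of \cite[Theorem~4]{AAC07}, arranged so that its cost does not depend on how thin the pieces are.

\begin{lem}\label{lem:move}
Let $A$ and $B$ be convex polygons with $O(1)$ vertices. Let $\gamma$ be a simple path along $\partial B$ from $p$ to $q$, with $B$ on its left. Suppose that $\partial A$, leaving a point $a$ with $A$ on its right, begins with a segment of length $\Omega(|\gamma|)$. Then $A$ and $B$ can be cut into $O(1)$ hinged pieces that imitate both a hinge joining $a$ to $p$ and a hinge joining $a$ to $q$. The cuts lie arbitrarily close to $\gamma$ and to the first third of the segment.
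\end{lem}

\begin{proof}
Divide $\gamma$ into segments of lengths $\ell_1,\ell_1,\dots,\ell_t,\ell_t$, with $t=O(1)$, each shorter than a third of the given segment. On each of them cut from $B$ an isosceles triangle with a fixed small base angle. Hinge these triangles at their base vertices into a chain $C$. A copy $C'$ of $C$ folds into a clockwise fan of $t$ rhombi about a common vertex, each rhombus consisting of two triangles base to base. Cut this fan from $A$ at $a$, with its first rhombus against the given segment. The remainders $A^*$ and $B^*$ are simple polygons.

Hinge the start of $C'$ to $B^*$ at $p$, the end of $C'$ to $A^*$ at $a$, and the end of $C$ to $B^*$ at $q$. To put $a$ at $p$, leave both chains where they were cut. The counterclockwise order around $p$ is then: the first triangle of $C$, $B^*$, $A^*$, and $C'$ from last to first. To put $a$ at $q$, exchange the two chains. The order around $q$ is then: $B^*$, the last triangle of $C'$, $A^*$, and $C$ from last to first. In neither case do two hinges cross.
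\end{proof}

\subsection{Stretching a Rectangle}

Call a marked rectangle \term{diagonal} if its terminals are opposite corners. There are two types, mirror images of each other. A chain of equal diagonal rectangles of alternating type folds into any grid with an odd number of rows: go up the first column, down the second, and so on. If the number of columns is odd too, the grid is itself a diagonal rectangle. We call this the \term{grid folding}.

\begin{lem}\label{lem:stretch}
Let $b\le a$ and $4/5\le a/c\le1$. The rectangles $[0,a]\times[0,b]$ and $[0,c]\times[0,ab/c]$, each marked from the bottom to the top of its left side, have a common hinged dissection with $O(1)$ pieces.
\end{lem}

\begin{proof}
First consider diagonal rectangles $[0,u]\times[0,y]$ and $[0,v]\times[0,z]$, both with entry $(0,0)$, where $uy=vz$, $y\le u$, and $4/3\le v/u\le5/3$. Cut the first into
\begin{align*}
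\Pi&:\ (0,0),\ (u,0),\ (u,y-z),\ (v-u,z),\ (0,z);\\
S&:\ (0,z),\ (v-u,z),\ (0,y);\\
G&:\ (0,y),\ (u,y-z),\ (u,y).
\end{align*}
Translating $S$ by $(u,-z)$ and $G$ by $(v-u,z-y)$ gives the second. In both rectangles the entry is the same point of $\Pi$, and the exit is the same point of $G$.

Join the pieces in the order $\Pi,S,G$. The right-angled vertex of $S$ lies at $(0,z)$ in one rectangle and at $(u,0)$ in the other. Apply the mirror image of Lemma~\ref{lem:move} to the path between these points over the top of $\Pi$ and to the horizontal leg of $S$, whose length is at least $u/3$. The midpoint of the hypotenuse of $S$ lies on the hypotenuse of $G$ in both rectangles. Apply Lemma~\ref{lem:move} to the segment between its two locations and to the right half of the hypotenuse of $S$. The two gadgets are disjoint, so this case needs $O(1)$ pieces.

Now consider diagonal rectangles of lengths $a$ and $c$. Grid-fold the first from $3$ columns and $5$ rows, and the second from $5$ columns and $3$ rows. The fifteen cells have lengths $a/3$ and $c/5$, whose ratio lies in $[4/3,5/3]$, so the first case or its mirror image applies to each cell. Finally, a rectangle marked on its left side is a chain of two diagonal rectangles, its lower and upper halves.
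\end{proof}

\subsection{Absorbing the Waste}

The \term{waste} of a configuration inside a polygon is the part of the polygon that it leaves uncovered. The next lemma turns packings with thin waste into exact dissections.

\begin{lem}\label{lem:absorb}
Let $F$ be a hinged figure with an $\ell\times y$ rectangular piece $H$ whose hinges lie on its horizontal sides. Suppose that $F$ has a configuration inside each of the equal-area polygons $X_1,\dots,X_g$. Suppose that each waste has at most two components, each bordering its own entire vertical side of $H$. If the wastes can be triangulated, using $t$ triangles in all, so that the diameters are at most $\ell/3$ and the inradii sum to at most $y/10$, then $X_1,\dots,X_g$ have a common hinged dissection with $|F|+O(t)$ pieces. Terminals of $F$ that lie at those of the $X_j$ are preserved.
\end{lem}

\begin{proof}
We build a \term{module} for each waste component $W$. Say $W$ is on the right of $H$; the other case is the mirror image. Let $\rho_W$ be the sum of the inradii of its triangles, and let $z$ be a point on the right side of $H$, to be chosen below. Split a triangle so that $z$ is a vertex, and chainify $W$, starting upward from $z$. We get a chain of obtuse triangles with bases $b_i\le\ell/3$ and heights $h_i$, where $\sum h_i\le6\rho_W$.

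Each of these triangles is hinge-dissectible into a $(b_i/2)\times h_i$ rectangle marked along a side of length $h_i$. To see this, cut it at half its height, and cut the top part along the altitude. Turn the two top pieces through $180^\circ$ about the midpoints of the slanted sides. Cut the bottom part vertically at the midpoint of the base, and fold it through $180^\circ$ about the top of this cut.

Stack rows of size $\ell\times h_i$. Row $i$ consists of the $i$th small rectangle at its right end and a \term{strip} of length $\ell-b_i/2$. The small rectangles form a chain along the right wall, and the strips form a chain along the left wall. By Lemma~\ref{lem:stretch}, each strip can also take the form of a lower rectangle of full length $\ell$. On top place a rigid rectangle of length $\ell$, hinged to the last strip, that brings the total height to $7\rho_W$. The chain of strips and the chain of small rectangles will hang from the two top corners of a rigid rectangle below the module.

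The module has two states. When \term{passive}, it is an $\ell\times7\rho_W$ rectangle. When \term{active}, its small rectangles form $W$ and its strips are stretched. It then consists of $W$ and a rectangle whose height is smaller by $\operatorname{area}(W)/\ell$.

The total area $w$ of the waste is the same in every $X_j$. Replace $H$ by the stack of all modules, above a rigid rectangle of height $y+w/\ell-\sum_W7\rho_W>0$. To form $X_j$, activate the modules of its waste and leave the others passive. The stack then has height exactly $y$. The height at which each active module begins depends only on the numbers $\rho_W$ and the areas of the components, and we choose $z$ at that height. The hinges of $H$ are carried by the rigid rectangles at the top and bottom.
\end{proof}

Let the \term{$d$-size} of a set of segments be $\sum_e\lceil|e|/d\rceil$. Suppose the boundary of a region has $d$-size $M$, and the region contains no square of side $d/5$. Cutting along a grid of side $d/5$ then yields a triangulation with $O(M)$ triangles of diameter at most $d/3$. This is how we shall triangulate waste.

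\subsection{Necklaces}

A \term{necklace} in a marked polygon $X$ is a sequence of disjoint marked polygons in its interior, the \term{beads}, together with disjoint simple polygonal paths, the \term{threads}. The threads lead from the entry of $X$ to the entry of the first bead, from each exit to the next entry, and from the last exit to the exit of $X$. Apart from their endpoints, they avoid the beads and $\partial X$.

\begin{lem}\label{lem:route}
\textup{(a)} Let $X$ be tiled by $m$ marked star-shaped polygons with $O(1)$ vertices each. Shrink every tile by the factor $1-\varepsilon$ toward an interior point of its kernel. The shrunken tiles, in some order, are the beads of a necklace with $O(m)$ edges.

\textup{(b)} Given a necklace with $m$ edges and a coloring of some of its beads with colors $1,\dots,p$, there is a necklace with $O(pm)$ edges that lists the colored beads by color, keeps the old order within each color, and avoids the uncolored beads. A new thread between two beads of the same color runs alongside the part of the old necklace between them. Every other new thread runs alongside all of it.

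In both parts, each new edge has length at most a constant times the largest diameter of a tile, bead, or old edge.
\end{lem}

\begin{proof}
(a) Take a spanning tree of the plane graph formed by the tile boundaries, with the terminals of $X$ among its vertices. Attach each shrunken tile to it by a radial segment, and push the tree slightly into the interior of $X$. Walk from the entry to the exit along the left of this structure, return along the tree path between them, and walk to the exit again along the right. The walk goes around each shrunken tile once. Replace that portion by two disjoint paths, in a thin collar of the tile, leading to its entry and from its exit. Each needs $O(1)$ edges.

(b) Add an unused color at each end. Draw closely spaced parallel copies of the old necklace, one for each color and one between consecutive colors. At a bead of color $c$, the copy for $c$ passes through the bead, earlier copies go around it on the left, and later copies go around it on the right. At an uncolored bead, all copies pass on the left. Traverse the copies alternately forward and backward.
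\end{proof}

\begin{lem}\label{lem:strings}
For each small $\varepsilon>0$, let $X_1,\dots,X_g$ be marked polygons of equal area, possibly depending on $\varepsilon$, that contain necklaces with the same sequence of beads. Suppose that, for fixed $d$ and $M$:
\begin{enumerate}
\item one bead is a rectangle $H$ of length at least $d$ and height bounded away from $0$, marked at the midpoints of its horizontal sides;
\item every thread has an edge of length at least $d$;
\item the edges of each $X_j$ and of its necklace have $d$-size at most $M$;
\item the largest disk in $X_j$ that avoids the beads has radius tending to $0$ with $\varepsilon$.
\end{enumerate}
Then for small $\varepsilon$ the $X_j$ have a common hinged dissection with $O(g^3M)$ pieces.
\end{lem}

\begin{proof}
For each $i$, lengthen the $i$th thread in every $X_j$ to match the longest of the $g$ versions. To do so, replace part of a long edge by a thin zigzag with edges of length about $d/2$; its total length can be adjusted continuously. Each necklace now has $d$-size $O(gM)$. Subdivide each thread at the arclengths at which any of its versions has a vertex. The threads become one common sequence of $O(g^2M)$ bars.

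Replace each bar by a rhombus with the bar as its long diagonal. If the rhombi are thin enough, they form with the beads a chain that has a configuration inside every $X_j$. The waste has two components, one on each side of $H$. It can be triangulated with $O(g^2M)$ triangles of diameter at most $d/3$, and their inradii tend to $0$. Apply Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{lem}\label{lem:tiling}
Suppose that several marked polygons are tiled by the same $N$ triangles, whose largest diameter is $\Delta$. Then they have necklaces as in Lemma~\ref{lem:strings}, with $d=\Delta/10$ and $M=O(N^2)$.
\end{lem}

\begin{proof}
Cut a triangle of diameter $\Delta$ into a rectangle $H$ of length $\Delta/2$ and three triangles. Fix terminals for the $N+3$ tiles. In each polygon apply Lemma~\ref{lem:route}(a), and then part (b) with a different color for each tile. The beads now come in a common order. Every thread goes around $H$, and so has an edge of length at least $\Delta/10$.
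\end{proof}

Lemmas~\ref{lem:strings} and~\ref{lem:tiling}, with arbitrary terminals, give the $O(k^3N^2)$ pieces of Theorem~\ref{thm:hinge}. For Theorem~\ref{thm:main} we need a version for convex shapes whose cost is linear in their length.

\begin{lem}\label{lem:local}
Let $X_1,\dots,X_g$ be marked convex polygons of equal area, with at most four vertices each and with diameters in $[d,\kappa d]$.

\textup{(a)} They have a common hinged dissection with $g^{O(1)}\kappa$ pieces.

\textup{(b)} Let $\gamma$ be a simple path with $t$ edges and length $L$. Suppose that $X_1$ is a rhombus, marked at the ends of its long diagonal, that meets $\gamma$ exactly in this diagonal. Then $X_1$ can be replaced by a polygon $X_1^*$ of the same area, with $O(t)$ vertices, that is marked at the ends of $\gamma$ and lies arbitrarily close to $X_1\cup\gamma$. The number of pieces becomes $g^{O(1)}(\kappa+t+L/d)$.
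\end{lem}

\begin{proof}
(a) We may assume that the smallest diameter is $d$. The common area is then at most $d^2$, so each $X_j$ has extent at most $2d$ perpendicular to its diameter. Cut it in that direction into $O(\kappa)$ convex slabs of diameter between $d$ and $3d$, each with at most six vertices. A convex polygon other than a triangle has a diagonal at least half as long as its diameter. Cutting along such diagonals, we tile $X_j$ by $O(\kappa)$ triangles of diameter $\Theta(d)$. Thread them by Lemma~\ref{lem:route}(a).

Slice the beads of all $g$ necklaces at every position where a bead of any of them ends. This produces $O(g\kappa)$ groups, each consisting of $g$ triangles of equal area and diameter $\Theta(d)$. The triangles of one group all dissect into one rectangle of length $d$, with $O(1)$ convex pieces each. Indeed, three pieces turn a triangle into a rectangle, and the unhinged dissection in Lemma~\ref{lem:stretch} changes its length by any factor between $1$ and $2$. Overlaying these dissections gives a common tiling by $O(g^2)$ triangles, the largest of which has diameter $\Omega(d/g^2)$.

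Apply Lemma~\ref{lem:tiling} within each group, and concatenate the resulting necklaces along the original threads. The hypotheses of Lemma~\ref{lem:strings} hold with a length $\Omega(d/g^2)$ in place of $d$, and with $M=g^{O(1)}\kappa$.

(b) Shrink $X_1$ and its necklace by a further factor $1-\varepsilon$ about its center, and shrink the tiles of the other $X_j$ by the same extra factor. Let $X_1^*$ be the union of the shrunken rhombus and a corridor around $\gamma$ that tapers to the ends of $\gamma$. Choose the width of the corridor to restore the area; it tends to $0$ with $\varepsilon$. Prolong the first and last threads along $\gamma$. This adds $O(g^2(t+L/d))$ to $M$.
\end{proof}

\section{Continuous Motion}\label{sec:motion}

The passage from configurations to motions is known. It rests on the Carpenter's Rule Theorem \cite{CDR03} and on slender adornments \cite{CDD10}; self-touching chains are treated in \cite{ADG09}.

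\begin{thm}[{\cite[Theorem~7 and its proof]{AAC07}, \cite{AAC12}}]\label{thm:motion}
A hinged figure whose pieces have $v$ vertices in total can be subdivided into a chain of $O(v)$ polygons that imitates all of its configurations, and any two of these configurations are joined by a continuous motion without self-intersection.
\end{thm}

This completes the proof of Theorem~\ref{thm:hinge}. For Theorem~\ref{thm:main}, it remains to construct a figure with $O(n^{3/2}D)$ pieces that folds into each polygon.

\section{The Optimal Bound}\label{sec:optimal}

Let the polygons be $P_1,\dots,P_k$, with $n_1,\dots,n_k$ vertices. Rescale them to have area $A=C_0n$, where $C_0$ is a large absolute constant. Their diameters are at most $\Lambda=D\sqrt A$, and $\Lambda^2\ge A$. Put $h=\Lambda^{-2}$. Our goal is $O(n\Lambda)$ pieces. No implied constant below depends on $C_0$, except in the bound $A=O(n)$.

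We tile each $P_j$ by $O(n_j)$ polygons, each a chain of convex \term{cells}. We then arrange these tiles in a necklace, and match the $k$ necklaces position by position.

\subsection{Tiles}

We use three kinds of tiles.
\begin{itemize}
\item A \term{raw tile} is a rectangle of integer length. Its cells are its unit columns, traversed alternately up and down and hinged at shared corners. These \term{raw cells} are sliced by horizontal lines, and the slices are hinged at the midpoints of their common sides. Thus a raw slice is determined by its area, up to $O(1)$ choices of terminals.
\item A \term{stair} of slope $\theta\le1$ is a triangle $(0,0),(2q,0),(2q,2q\theta)$, with $q$ a positive integer, or its mirror image. Its \term{steps} are the congruent triangles $(2i,2i\theta)$, $(2i+2,2i\theta)$, $(2i+2,(2i+2)\theta)$ for $0\le i<q$. Their total area is $2q\theta$, the height of the stair. Below the steps lie $2q-2$ raw cells, in pairs of equal height. The chain runs through the raw cells from right to left, arriving at $(2,0)$. It then runs through the steps from left to right. The steps are hinged at their common vertices and sliced from bottom to top.
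\item A \term{small triangle} has diameter $O(1)$ and is a single cell.
\end{itemize}
In each tile, the side on which the first slice begins and the side on which the last slice ends lie on the boundary of the tile. If there is room around a tile, we can therefore shorten or lengthen it slightly at either end.

\paragraph{A reserved rectangle.}
A triangulation of $P_j$ has a triangle of area at least $A/n_j$. This triangle contains a rectangle of integer length and of area between $A/(4n_j)$ and $A/2$. The height of the rectangle is at least $C_0/(4\Lambda)$. Cut it horizontally into two \term{racks} and a \term{shifter}. Each rack takes between a quarter and a third of the height, and its height is an odd multiple of $h$. For large $C_0$, each rack has area at least $1$ and height at least $2/\Lambda$. The shifter has area at least $A/(12n_j)$.

Cut the rest of $P_j$ into $O(n_j)$ right triangles of area at most $A/(24n_j)$. We call them \term{blocks}.

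\paragraph{Cutting a right triangle.}
Consider a right triangle $(0,0),(\lambda',0),(\lambda',y')$ with $\lambda'\ge\max(2,y')$, and let $\theta\le y'/\lambda'$. With $q=\lfloor\lambda'/2\rfloor$, the triangle consists of a stair of slope $\theta$ and length $2q$, a triangular \term{wedge} above the stair, and a trapezoid of length less than $2$. We call this the \term{$\theta$-cut}.

A right triangle is \term{thin} if its shorter leg is at most $128$. If its longer leg is less than $2$, it is a small triangle. Otherwise we apply the $\theta$-cut with $\theta$ equal to its own slope. This gives a stair, which we call \term{private}, and at most two small triangles.

Now let $T$ be a block that is not thin, with legs $\lambda\ge y$. Define integers $8\le p\le m$ by $2^{m-1}<\lambda\le2^m$ and $2^{p-1}<y\le2^p$, and put $K=2^{m/2}$. From the right-angled corner of $T$ remove the rectangle of length $\lfloor\lambda/2\rfloor$ that reaches the hypotenuse. Its area is at least $\lambda y/5$. Cut it horizontally into six equal \term{spacers}, each of area greater than $2^{m+p-7}$.

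Two right triangles remain. To each one that is not thin, apply the $\theta$-cut, where $\theta$ is the largest power of $(1+1/K)^{-1}$ not exceeding its slope. The vertical side of the wedge is at most $y/K$. Cut the trapezoid into two triangles, and split these and the wedge along the altitudes to their longest sides. The right triangles from the trapezoid are thin, and those from the wedge have shorter leg at most $y/K$. Repeat the operation once on the latter. Since $y/K^2\le1$, all remaining right triangles are then thin, and we treat them as above.

The two rounds produce at most six stairs, which we call \term{shared}. Each has height at most $2^p$ and slope at least $2^{-m}$. Its \term{type} consists of $m$, $p$, its slope, and its handedness. For each $m$ there are
\begin{equation}\label{eq:types}
O(m^2\,2^{m/2})
\end{equation}
possible types.

\paragraph{Private cells.}
Altogether $P_j$ has $O(n_j)$ tiles. A small triangle is \term{dust} if its diameter is less than $\Lambda^{-3}$, and \term{tiny} if its diameter lies in $[\Lambda^{-3},\Lambda^{-1})$. The other small triangles, and the steps of the private stairs, are the \term{private cells} of $P_j$. They have diameter $O(1)$ and total area $O(n_j)$.

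The dust has total area $O(n)\Lambda^{-6}<\Lambda^{-3}$. We discard it, together with a horizontal strip of the shifter, so that the discarded area is exactly $\Lambda^{-3}$ in every polygon. The shifter retains area at least $A/(24n_j)$.

\subsection{Ordering the Tiles}

Each necklace has a \term{root part}, with positions $[0,Z]$, followed by a \term{main part}, with positions $[Z,A-\Lambda^{-3}]$. For now the threads have no area.

\paragraph{The root part.}
A \term{brick} is a diagonal $1\times h$ rectangle. Fix a chain consisting of a diagonal rectangle $H$ of length $1$ followed by bricks, with alternating types. The height of $H$ is an odd multiple of $h$ in $[1/\Lambda,2/\Lambda]$. Among the positions of the bricks, choose for each $j$ an interval $J_j$ whose length is the total area of the tiny triangles of $P_j$. It may be a single point. We require that no brick meet two of these intervals, that the last brick meet none, and that the ends of $J_j$ be at least $h/8$ from the ends of every brick. When the tiny triangles of $P_j$ are laid along $J_j$ in the order fixed below, none of them should end exactly at the end of a brick; this excludes only finitely many placements of $J_j$. Each $J_j$ needs $O(n_j)$ bricks, so the total area of the chain is
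\[
Z\le 2/\Lambda+O(n)h\le1 .
\]

In $P_j$, grid-fold the part of this chain before $J_j$ into the first rack. This forms the \term{head}. Grid-fold the part after $J_j$ into the second rack, working backward from the last brick. This forms the \term{tail}. In both, an incomplete brick is represented by a raw slice. The head and the tail are rectangles or L-shapes, so they are star-shaped. What remains of the racks is cut into at most four raw tiles. The root part of $P_j$ consists of its head, its tiny triangles, and its tail.

\paragraph{Sites.}
For each type $\sigma$ of shared stair, with parameters $m$ and $p$, choose an \term{offset} $o_\sigma$ uniformly from $[0,2^{m+p-7})$. The \term{sites} of $\sigma$ are the disjoint intervals
\[
o_\sigma+i\,2^{m+p-7}+[0,2^p],\qquad i\in\mathbb Z .
\]
The same sites serve all polygons. A fixed position lies in a site of $\sigma$ with probability $2^{7-m}$.

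\paragraph{The main part.}
The tiles of a block, other than dust and tiny triangles, will be consecutive. They form the \term{run} of the block. A run begins with the private stairs and small triangles, in a fixed order. Each shared stair then comes between the lower and upper parts of a spacer of its own, and the unused spacers come last. We choose the horizontal cut of each spacer so that the steps of its stair begin exactly at the start of a site of its type. This is possible because the area of the spacer exceeds the period of the sites. The steps then lie within that site. Consequently, all polygons that use a site have congruent slices at equal positions in it.

The runs of $P_j$ have total area $A_j\ge A/3$. Lay them around a circle of length $A_j$, in the order fixed below, and choose a uniformly random point $x_j$ of the circle. Cut the shifter horizontally so that the area of its lower part is the distance from $x_j$ to the start of the next run. That distance is at most $A/(24n_j)$. The main part of $P_j$ consists of the lower part of the shifter, all the runs in cyclic order from $x_j$, the upper part of the shifter, and the leftovers of the racks.

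All the offsets and all the points $x_j$ are independent. The start of each run is uniformly distributed in $[Z,Z+A_j]$. The position of each private cell therefore depends only on $x_j$, and
\begin{equation}\label{eq:private}
\Pr[\text{a given private cell of area $a$ contains a given position}]\le 3a/A .
\end{equation}

\subsection{Threads}

Choose any two terminals on $\partial P_j$, and apply Lemma~\ref{lem:route}(a) to the blocks, the racks, and the shifter. This fixes the order of the blocks, and does not involve the random choices. Each of these beads consists of $O(1)$ tiles. Inside it, both parts of the lemma thread the tiles in the desired order with $O(1)$ edges. In particular, the tiny triangles are taken in the order of their blocks. Now apply part (b) once more, with $O(1)$ colors, to obtain the order described above. Leave the discarded tiles uncolored, and delete the first and last threads. All tiles have been shrunk by the same factor $(1-\varepsilon)^2$. We undo this by enlarging all the polygons, which does not affect the theorem.

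By a detour along the bead that it enters, give each thread an edge whose length is at least a constant fraction of the diameter of that bead. The threads of $P_j$ then have $O(n_j)$ edges in total, each of length $O(\Lambda)$. More precisely, each thread has an upper bound $t$ on its number of edges that depends only on $x_j$, and these bounds sum to $O(n_j)$. This is because the number of edges is bounded in terms of the portion of the first necklace that the thread follows.

On the longest edge of each thread, center a thin rhombus whose long diagonal $\delta$ is half of that edge or $1$, whichever is smaller. Every edge of the thread has length $O(\Lambda\delta)$. We have $\delta=\Omega(\Lambda^{-1})$ for threads that enter beads of the main part, and $\delta=\Omega(\Lambda^{-3})$ for the others. Each rhombus will receive an arbitrarily small area, and Lemma~\ref{lem:local}(b) will turn it into a corridor along its thread.

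In the main part, we make room for these areas as follows. Fix small numbers $u<\xi$. If a thread of $P_j$ has position $x\ge Z$, lengthen the preceding bead by area $j\xi$, by continuing its last cell. (For the tail, add a raw slice.) Shorten the following bead at its start by $j\xi+u$, and give the thread the interval $[x+j\xi,\,x+j\xi+u]$. No other position changes. For small $\xi$ the beads remain disjoint, and the intervals of all the threads of all the polygons are disjoint.

\subsection{Matching the Root Parts}

The rectangle $H$, and every brick that meets no $J_j$, occurs whole in every polygon and becomes a single piece. Consider a brick that meets $J_j$. It occurs whole in every polygon except $P_j$. Say it is $[0,1]\times[0,h]$, with entry $(0,0)$ and exit $(1,h)$; the other type is the mirror image.

Each thread of $P_j$ whose position lies in this brick corresponds to an abscissa $x\in(0,1)$. Call the thread \term{long} if it has an edge of length at least $1/\Lambda$, and \term{short} otherwise. Fix a small $\eta$, and cut the brick as follows.
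\begin{enumerate}
\item Take the long threads with $x\le1/2$ from left to right. For each, cut from the top of what remains a triangle with a vertical side of length $\eta$ at $x$ and with apex $(1,h)$.
\item Take the long threads with $x>1/2$ from right to left. For each, cut a similar sliver from the bottom, with apex $(0,0)$.
\item Cut what remains vertically at every abscissa. At the abscissa of each short thread, also cut off a vertical strip of width $\eta$.
\end{enumerate}
We obtain one convex cell for each thread, with trapezoids between them. Consecutive cells share a segment, and we hinge them at its midpoint.

This chain corresponds, in order, to the threads of $P_j$ and the slices between them. Give each thread the area of its partner. Each slice has at least the area of its partner trapezoid, and the difference tends to $0$ with $\eta$. A tiny triangle has area less than $h$, so it is cut into at most two slices, and each of them adjoins a thread. The same is true of the raw slices of the head and tail. Shorten each slice at such an end to the area of its partner.

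Now apply Lemma~\ref{lem:local}, with $g=2$, to each pair.
\begin{itemize}
\item A slice of a tiny triangle has diameter $\delta'$ between $\Omega(\Lambda^{-3})$ and $\Lambda^{-1}$, and area at most $\delta'^2$. Its trapezoid has diameter between $h/2$ and $h+2\delta'^2/h=O(\Lambda\delta')$. So $\kappa=O(\Lambda)$.
\item The raw slice of a head or tail has a partner of length $\Omega(1)$. So $\kappa=O(1)$.
\item A short thread has $\Omega(\Lambda^{-3})\le\delta\le\Lambda^{-1}$, edges of length at most $2\delta$, and a partner of diameter $\Theta(h)$. It costs $O(t\Lambda)$ pieces.
\item A long thread has $\delta=\Omega(\Lambda^{-1})$, edges of length $O(\Lambda\delta)$, and a partner of diameter $\Theta(1)$. It also costs $O(t\Lambda)$ pieces.
\end{itemize}
The root parts thus have a common hinged dissection with $O(n\Lambda)$ pieces.

\subsection{Matching the Main Parts}

A \term{breakpoint} of $P_j$ is a position in the main part at which one of its cells ends, before the adjustment by $\xi$. Every tile has $O(\Lambda)$ cells, so $P_j$ has $O(n_j\Lambda)$ breakpoints. We also declare $Z$ and the integers in the main part to be breakpoints, belonging to no polygon. There are $O(n)$ of these, and they ensure that raw slices have diameter at most $2$.

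Slice all the adjusted main parts at these extra breakpoints and at every position where a cell or thread of any polygon ends. In each resulting interval, apply Lemma~\ref{lem:local} to the \emph{distinct} marked slices that occur there. If a thread occupies the interval, use part (b) of the lemma. Charge the interval to the breakpoint that gave rise to its left end. Each breakpoint is charged for at most two intervals: that of its thread, and the next one.

\begin{lem}\label{lem:count}
The expected number of pieces in the main part is $O(n\Lambda)$.
\end{lem}

\begin{proof}
Let $s(x)$ be the number of sites containing the position $x$. If $x$ lies in a private cell of $P_i$ of diameter $\ell$, put $f_i(x)=2/\min(1,\ell)$; otherwise put $f_i(x)=0$. Define
\[
G_j(x)=2^{s(x)}\prod_{i\ne j}\bigl(1+f_i(x)\bigr).
\]

Consider an interval charged to a breakpoint $x$ of $P_j$. Let $\mu$ be the number of other polygons with a private cell at $x$; almost surely, no such cell ends at $x$. The raw slices contribute $O(1)$ distinct shapes. So does each site containing $x$, however many polygons use it, and so does each private cell. Hence $g=O(1+s(x)+\mu)$, and $g^{O(1)}=O(2^{s(x)+\mu})$.

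All slices have diameter $O(1)$, and only slices of small triangles can have diameter less than $1$. Lemma~\ref{lem:local} therefore bounds the cost of the interval by $O(w\,G_j(x))$, where:
\begin{itemize}
\item $w=t\Lambda$ if the interval belongs to a thread of $P_j$ with edge bound $t$, since $\delta=\Omega(\Lambda^{-1})$ and the edges have length $O(\Lambda\delta)$;
\item otherwise, $w=\Lambda$ if $x$ is an end of a small triangle of $P_j$;
\item $w=1$ in all other cases.
\end{itemize}
The weights $w$ depend only on $x_j$, and for $P_j$ they sum to $O(n_j\Lambda)$.

It remains to bound $G_j(x)$ on average. The position $x$ of a given breakpoint of $P_j$ depends only on $x_j$ and on at most one offset $o_\sigma$. Indeed, a shared stair and its spacer have a fixed total area, so the cut of that spacer affects no other tile. Condition on $x_j$ and $o_\sigma$. The sites of $\sigma$ contribute a factor of at most $2$ to $G_j(x)$, and all the other factors are independent.

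By \eqref{eq:types}, the probabilities that $x$ lies in a site of each other type sum to
\[
O\Bigl(\sum_m m^2\,2^{m/2}\,2^{-m}\Bigr)=O(1).
\]
A private cell of area $a$ and diameter $\ell<1$ has $a/\ell\le\ell<1$, and $P_i$ has $O(n_i)$ such cells. Its other private cells have total area $O(n_i)$. So \eqref{eq:private} gives $\mathbb E f_i(x)=O(n_i/A)$, and these expectations sum to $O(1)$. Using $1+z\le e^z$ on each factor, we find that the conditional expectation of $G_j(x)$ is $O(1)$.

The expected cost charged to $P_j$ is thus $O(n_j\Lambda)$. The same estimate, with the product taken over all $i$, shows that each extra breakpoint costs $O(1)$ in expectation.
\end{proof}

\subsection{The Last Gaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome of the random choices that meets the bound of Lemma~\ref{lem:count}. The bounds above do not depend on the small parameters. We choose $\varepsilon$ first, then $\xi$ and $\eta$, then $u$, and finally the corridors. Concatenating the figures for all the intervals gives a figure $F$ with $O(n\Lambda)$ pieces. It has a configuration inside each $P_j$, namely the union of the adjusted beads and the corridors.

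This union is an open chain in the interior of $P_j$, so the waste is connected. The waste borders the outer vertical side of $H$, which lies in a corner of the head. Its boundary has $O(n_j)$ edges, each of length $O(\Lambda)$. It can therefore be triangulated, respecting the boundaries of the discarded tiles, with $O(n_j\Lambda)$ triangles of diameter at most $1/3$.

Outside the discarded tiles, the inradii tend to $0$ with $\varepsilon$. Each dust triangle contributes $O(\Lambda^{-3})$ to the sum of the inradii. So does the discarded strip: if its length is $q$, it holds $O(q)$ triangles and has height at most $\Lambda^{-3}/q$. The sum over all polygons is therefore
\[
O(n)\Lambda^{-3}+o(1)=O\bigl(1/(C_0\Lambda)\bigr).
\]
For large $C_0$, this is less than a tenth of the height of $H$. Lemma~\ref{lem:absorb} now gives a common hinged dissection with $O(n\Lambda)=O(n^{3/2}D)$ pieces, and Theorem~\ref{thm:motion} supplies the motions.
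\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Let $a$ be the common area. A grid triangle has area at least $1/2$, so $a\ge(n_j-2)/2\ge n_j/6$ and $n\le6ka$. Theorem~\ref{thm:main} with $D=R\sqrt{2/a}$ gives the first bound.

For the second, triangulate a grid polygon into $2a$ grid triangles of area $1/2$. Chainify it using centroids in place of incenters. This gives a chain of $6a\le6R^2$ marked triangles of area $1/6$, with diameters between $\Omega(1)$ and $O(R)$. Up to translation, only $O(R^4)$ such triangles are possible. By Lemma~\ref{lem:local}(a), one figure with $R^{O(1)}$ pieces folds into all of them. Take a chain of $6a$ copies of it.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We compare a polygon that contains no long segment with one that has many long needles.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=\lfloor c\sqrt n\rfloor$ for a small constant $c$. Let $f\colon\mathbb R\to[0,2/s]$ be the zigzag function with slopes $\pm1$ and period $4/s$, and put $w(x,y)=s(x-f(y))$. Within $0\le y\le1$, take the $s$ zigzag \term{strips} $i\le w\le i+1/2$, for $0\le i<s$. Join strips $i$ and $i+1$ by the part of $i+1/2\le w\le i+1$ with $y\le1/s$ if $i$ is even, and with $y\ge1-1/s$ if $i$ is odd. The union is a simple polygon with $O(s^2)$ vertices and area between $1/2$ and $1$.

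A segment within one strip cannot span three consecutive turning heights of $f$. The second difference of $w$ at those heights would be $\pm4$, whereas $w$ varies by at most $1/2$ in a strip. So such a segment has vertical extent less than $6/s$. Any segment in the polygon therefore has vertical extent at most $8/s$. It cannot meet both the top and the bottom connections, so it stays within two adjacent strips and their connection, and its horizontal extent is less than $4/s$. Scale the polygon to unit area, and call it $P$. Then $P$ has diameter less than $3$ and contains no segment of length $\rho=13/s$.

There is an $\varepsilon_0>0$ such that no path in $P$ stays in a $\rho\times\varepsilon_0$ rectangle and joins its short sides. Otherwise, by compactness, $P$ would contain a segment of length $\rho$.

Let $Q$ be a comb. Its body is a rectangle of height $1$ and width slightly less than $1$. It has $s^2$ horizontal teeth of length $D-2$, of very small width less than $\varepsilon_0$. Choose the width of the body so that $Q$ has unit area. Then $Q$ has $O(s^2)$ vertices and diameter at most $D$. For small $c$, the two polygons have at most $n$ vertices in total.

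In a common dissection, every piece is connected and fits in $P$. So no piece can traverse a portion of a tooth of length $\rho$. Since $\rho<1\le(D-2)/2$, a piece that meets the outer half of a tooth lies within that tooth, and covers at most $2\rho$ of its length. The number of pieces is at least
\[
s^2\,\frac{D-2}{4\rho}=\Omega(n^{3/2}D).\qedhere
\]
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} settle the worst case as a function of the total number of vertices and the diameter. If one instead prescribes $k$ polygons with $m$ vertices each, the answer is $\Theta(m^{3/2}D)$ for every fixed $k\ge2$, and $O(k^{3/2}m^{3/2}D)$ in general. We have not determined the best exponent of $k$ in this finer parametrization.

\end{document}
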